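\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Cau}{\mathcal C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cauchy integrals and mock modular forms]{Cauchy integrals\\ and weight $3/2$ mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon, Kang and Kim extended the Borcherds-Zagier basis in weight $3/2$ to a basis of mock modular forms whose shadows run through the Borcherds-Zagier basis in weight $1/2$. We give a short constructive proof of their theorem. A harmonic weak Maass form with prescribed shadow is written down as one absolutely convergent integral, and its verification comes down to the Cauchy-Pompeiu formula and the binomial theorem. No Poincar\'e series, spectral theory or sheaf cohomology is used.
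\end{abstract}
\maketitle

\section{Introduction}

For $z=x+iy$ in the upper half plane $\HH$, put $q=e^{2\pi iz}$ and $\theta(z)=\sum_{n\in\Z}q^{n^2}$. The function $\theta$ has no zeros, and for $k\in\frac12+\Z$ we say that a function $h$ on $\HH$ \textit{has weight $k$} if $h/\theta^{2k}$ is invariant under $\G_0(4)$. A smooth function of weight $k$ is a \textit{harmonic weak Maass form} if it grows at most exponentially at the cusps and lies in the kernel of
$$\Delta_k=-\xi_{2-k}\circ\xi_k,\qquad\text{where}\quad \xi_kh=2iy^k\,\overline{\partial h/\partial\bar z}.$$
The last condition says exactly that $\xi_kh$ is holomorphic. We write $H^!_k(4)$ for the space of these forms and $M^!_k(4)$ for the subspace of \textit{weakly holomorphic modular forms}, those with $\xi_kh=0$. The corresponding \textit{plus spaces} $H^!_k$ and $M^!_k$ consist of the forms whose $n$-th Fourier coefficient vanishes unless $(-1)^{k-1/2}n\equiv0,1\pmod 4$. By Borcherds \cite{Bor} and Zagier \cite{Zagier}, the spaces $M^!_{1/2}$ and $M^!_{3/2}$ have the respective bases
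\begin{align}
f_d(z)&=q^d+O(q)&&(d\le0,\ d\equiv0,1\bmod 4),\label{fd}\\
g_D(z)&=q^D+O(1)&&(D<0,\ D\equiv0,3\bmod 4).\label{gD}
\end{align}

The holomorphic part $h^+$ of a form $h\in H^!_k$ is called a \textit{mock modular form of weight $k$} with \textit{shadow} $\xi_kh$. Thus the plus space condition is always understood. Duke, Imamo\={g}lu and T\'oth \cite{DIT} continued the family (\ref{fd}) to positive indices by mock modular forms of weight $1/2$. Jeon, Kang and Kim \cite[Theorem 1.1]{JKK} did the same for (\ref{gD}), and our purpose is to give a simple proof of their result.

\begin{thm}\label{main}
For each $D\ge0$ with $D\equiv0,3\pmod 4$, there is exactly one mock modular form $g_D$ of weight $3/2$ with shadow $f_{-D}$ and with an expansion
$$g_D(z)=\sum_{n\ge0}b(D,n)q^n.$$
These forms are a basis for the weight $3/2$ mock modular forms without negative powers of $q$. Together with the forms {\rm(\ref{gD})}, they are a basis for all mock modular forms of weight $3/2$.
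\end{thm}

The difficulty lies in solving $\xi_{3/2}h=f_{-D}$. In \cite{JKK} this is done with Maass-Poincar\'e series. They are continued beyond their domain of convergence by the theory of the resolvent kernel, the poles of their coefficients are located using \cite{DIT}, and they are differentiated in the spectral parameter. The shortest earlier route that we know is to quote the surjectivity of $\xi_k$ for vector valued forms, due to Bruinier and Funke \cite[Theorem 3.7]{BF}, and to pass to the plus space. Their proof rests on sheaf cohomology and Serre duality, and it gives no formula for the solution. Bruggeman \cite{Bru} has another general existence proof, based on analytic perturbation theory.

Like Bruinier and Funke, we regard $\xi_{3/2}h=f$ as a $\bar\partial$-equation, but we simply write down a solution. Let $j$ be the modular invariant, let $\lambda$ be the modular lambda function, and put $t(z)=\lambda(2z)$ and $\tau=u+iv$. For any sufficiently large integer $N$, a solution is
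\begin{equation}\label{integral}
I_f(z)=\frac{i}{2\pi}\int_{\G_0(4)\backslash\HH}
\left(\frac{1+j(z)\overline{j(\tau)}}{1+|j(\tau)|^2}\right)^{N}
\frac{\theta(z)^3}{\theta(\tau)^3}\,
\frac{t'(\tau)\,\overline{f(\tau)}}{t(z)-t(\tau)}\,\frac{du\,dv}{v^{3/2}}.
\end{equation}
The integrand already has weight $3/2$ in $z$. Its first factor makes the integral converge at all cusps at once. This factor does not affect $\partial/\partial\bar z$, because it is holomorphic in $z$ and equals $1$ at $z=\tau$. Such weight factors are a familiar device in complex analysis, and we borrow the idea from Berndtsson and Andersson \cite{BA}.

We verify (\ref{integral}) in Section \ref{sec:int} and move it into the plus space in Section \ref{sec:plus}. The theorem is deduced in Section \ref{sec:basis}, where we also obtain a formula for every $b(D,n)$. No result of \cite{JKK} is used, and the Fourier expansions of general Poincar\'e series found there are not reproved. From now on, $\xi$ means $\xi_{3/2}$, and all powers are taken with argument in $(-\pi,\pi]$.

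\section{Fourier expansions and growth}

We begin with standard facts from \cite[Section 3]{BF}. If $h\in H^!_{3/2}(4)$, then $\xi h=\sum a(n)q^n$ lies in $M^!_{1/2}(4)$, and
\begin{equation}\label{fourier}
h(z)=h^+(z)+\sum_n\overline{a(-n)}\,\beta_n(y)q^n,\qquad h^+(z)=\sum_{n\gg-\infty}c(n)q^n.
\end{equation}
Here $\beta_n$ is the primitive of $y^{-3/2}e^{4\pi ny}$ given by
$$\beta_0(y)=-2y^{-1/2},\qquad \beta_n(y)=-(-4\pi n)^{1/2}\,\G(-\tfrac12,-4\pi ny)\quad(n\ne0).$$
This is the definition of $h^+$ used in \cite{JKK}. It follows from (\ref{fourier}) that $\xi$ maps $H^!_{3/2}$ into $M^!_{1/2}$. Since $X^{1/2}\G(-\frac12,X)+2\sqrt{\pi X}$ is an entire function of $X$ with real Taylor coefficients, and $\G(-\frac12,X)>0$ for $X>0$, we have
\begin{equation}\label{signs}
\operatorname{Im}\beta_n(y)=4\pi\sqrt n\quad(n>0),\qquad \beta_n(y)<0\quad(n\le0).
\end{equation}

We say that a continuous function $F$ on $\HH$ has \textit{exponential growth} if for each $\gamma\in SL_2(\Z)$ there is a constant $C$ such that $F(\gamma z)=O(e^{Cy})$ as $y\to\infty$, uniformly for bounded $x$. For a function of weight $k$ this is the usual condition at the cusps, because automorphy factors and their reciprocals grow at most polynomially in vertical strips. Weakly holomorphic modular forms and real powers of $y$ and $|z|$ have exponential growth. The property is preserved by sums and products. It is also preserved by substitutions from $GL_2^+(\Q)$, since every such matrix is an element of $SL_2(\Z)$ times an upper triangular matrix.

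If $F$ is $\G_0(4)$-invariant and has exponential growth, then for all large $N$
\begin{equation}\label{jbound}
|F|\ll(1+|j|^2)^{N/2}\quad\text{on }\HH.
\end{equation}
Indeed, $\G_0(4)$ has finite index in $SL_2(\Z)$, and $e^{2\pi y}\ll1+|j(z)|$ on the standard fundamental domain of $SL_2(\Z)$.

\section{Modular Cauchy integrals}\label{sec:int}

Let $\Omega=\C\setminus\{0,1\}$. Classically, $t(z)=\lambda(2z)$ is a modular function for $\G_0(4)$, and $t:\HH\to\Omega$ is an unramified covering whose fibers are the $\G_0(4)$-orbits. Hence smooth invariant functions on $\HH$ are the same as smooth functions on $\Omega$. In particular, $j=J\circ t$ with $J$ holomorphic on $\Omega$. We write $dA$ for Lebesgue measure on $\C$.

\begin{lem}\label{cauchy}
Let $\psi$ be smooth on $\Omega$ with $|\psi(w)|\ll(1+|w|)^{-3}$. Then
$$\Cau\psi(\zeta)=\frac1\pi\int_{\Omega}\frac{\psi(w)}{\zeta-w}\,dA(w)$$
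is bounded and smooth on $\Omega$, and $\partial(\Cau\psi)/\partial\bar\zeta=\psi$.
\end{lem}

\begin{proof}
Splitting the integral at $|\zeta-w|=1$ gives absolute convergence and the bound $|\Cau\psi|\le2\|\psi\|_\infty+\|\psi\|_1/\pi$. If $\psi$ has compact support in $\Omega$, the other assertions are the Cauchy-Pompeiu formula \cite[Theorems 1.2.1 and 1.2.2]{Hor}. In general, choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near a given point, and note that $\Cau\psi-\Cau(\chi\psi)$ is holomorphic near that point.
\end{proof}

\begin{prop}\label{lift}
Let $f\in M^!_{1/2}(4)$. For every sufficiently large integer $N$, the integral {\rm(\ref{integral})} converges absolutely, $I_f\in H^!_{3/2}(4)$, and $\xi I_f=f$.
\end{prop}

\begin{proof}
Both $f\theta^3/t'$ and $y^{1/2}|\theta|^2$ are $\G_0(4)$-invariant. So there is a smooth function $\vp$ on $\Omega$ with
$$\vp\circ t=\frac i2\,\overline{\left(f\theta^3/t'\right)}\,\left(y^{1/2}|\theta|^2\right)^{-3}=\frac{i\,\overline f}{2y^{3/2}\,\theta^3\,\overline{t'}}.$$
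As $f$, $t$, $1/\theta$ and $1/t'$ are weakly holomorphic, $(1+|t|)^3(\vp\circ t)$ has exponential growth. Take $N$ so large that (\ref{jbound}) holds for this function. Then Lemma \ref{cauchy} applies to each of the functions
$$\psi_m=\frac{\overline J^{\,m}\,\vp}{(1+|J|^2)^N}\qquad(0\le m\le N).$$
Substituting $w=t(\tau)$ in (\ref{integral}) and expanding the $N$-th power, we see that the integral converges absolutely and that
$$I_f=\theta^3\cdot(U\circ t),\qquad\text{where}\quad U=\sum_{m=0}^N\binom Nm J^m\,\Cau\psi_m.$$
Thus $I_f$ is smooth and has weight $3/2$. It has exponential growth, because $|I_f|\ll|\theta|^3(1+|j|)^N$. Finally, by the binomial theorem,
$$\frac{\partial U}{\partial\bar\zeta}=\sum_{m=0}^N\binom Nm\frac{|J|^{2m}\,\vp}{(1+|J|^2)^N}=\vp.$$
Hence $\partial I_f/\partial\bar z=\theta^3\,\overline{t'}\,(\vp\circ t)=\frac i2y^{-3/2}\overline f$, that is, $\xi I_f=f$. Since $f$ is holomorphic, $I_f$ is harmonic.
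\end{proof}

\section{Modular Cauchy integrals in the plus space}\label{sec:plus}

As in \cite{JKK}, we reach the plus space by means of Kohnen's projection \cite{Kohnen}. Kohnen works with cusp forms, so we check directly what we need. Consider the operators, acting on the right,
$$(F|T)(z)=F\left(z+\tfrac14\right),\qquad (F|S)(z)=(-4iz)^{-3/2}F\left(-\tfrac1{16z}\right).$$
They preserve holomorphy and exponential growth. In the variable $4z$, the underlying substitutions are the usual generators of $PSL_2(\Z)$, so $S^2$ and $(ST)^3$ are multiplication operators. We evaluate them on $\eta(4z)^3$, where $\eta$ is Dedekind's function. It is fixed by $S$ and multiplied by $e^{\pi i/4}$ under $T$, whence
\begin{equation}\label{braid}
S^2=1,\qquad STS=\ve\,T^{-1}ST^{-1},\qquad\text{where}\quad\ve=e^{3\pi i/4}.
\end{equation}
The substitutions underlying $T^4$ and $STS$ are $z\mapsto z+1$ and $z\mapsto z/(1-4z)$, which generate $\G_0(4)/\{\pm1\}$. Both operators fix $\theta^3$, since $\theta^3|S=2^{3/2}\theta(4z)^3$. Therefore
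\begin{equation}\label{crit}
F\text{ has weight }3/2\iff F|T^4=F\ \text{ and }\ F|ST=F|S.
\end{equation}

If $F$ has period $1$, let $F_{[r]}=\frac14\sum_{\nu=0}^3i^{-r\nu}F|T^\nu$ be the part of its Fourier series with indices $n\equiv r\pmod4$. Then $F_{[r]}|T=i^rF_{[r]}$ and $\xi(F_{[r]})=(\xi F)_{[-r]}$. In weight $3/2$, the plus space condition reads $F_{[1]}=F_{[2]}=0$.

\begin{lem}\label{relations}
Every function $h$ of weight $3/2$ satisfies $h|T^2ST=-i\,h|T^2S$ and
\begin{equation}\label{key}
\sqrt2\,(h_{[0]}-h_{[2]})|S=-h_{[0]}+h_{[1]}+h_{[2]}-h_{[3]}.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{braid}) and (\ref{crit}),
$$h|TS=(h|S)|STS=\ve\,h|T^{-1},\qquad h|T^2S=(h|TS)|STS=\ve^2\,h|T^{2}ST^{-1}.$$
The second identity is the first claim. Applying $S$ to the first identity gives $h|T^{-1}S=\bar\ve\,h|T$, so that
$$2(h_{[0]}-h_{[2]})|S=(h|T+h|T^{-1})|S=\sum_{r=0}^3(\ve i^{-r}+\bar\ve i^r)h_{[r]}.$$
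This is (\ref{key}) multiplied by $\sqrt2$.
\end{proof}

\begin{prop}\label{plus}
Let $f\in M^!_{1/2}$ and $h=I_f$. Then
$$P_f:=\tfrac13\left(h-2\sqrt2\,h_{[0]}|S\right)$$
belongs to $H^!_{3/2}$, and $\xi P_f=f$.
\end{prop}

\begin{proof}
Writing $2h_{[0]}=(h_{[0]}-h_{[2]})+\frac12(h+h|T^2)$ and using (\ref{key}), we obtain
$$3P_f=\left(2h_{[0]}-\tfrac1{\sqrt2}\,h|S\right)+\left(2h_{[3]}-\tfrac1{\sqrt2}\,h|T^2S\right).$$
By (\ref{crit}) and Lemma \ref{relations}, $T$ fixes the first bracket and multiplies the second by $-i$. So $P_f$ has period $1$ and satisfies the plus space condition. Moreover, $T$ fixes $3P_f|S=h|S-2\sqrt2\,h_{[0]}$, so $P_f$ has weight $3/2$ by (\ref{crit}). It inherits exponential growth from $h$.

Since $f_{[2]}=f_{[3]}=0$, the functions $h_{[2]}$ and $h_{[1]}$ are holomorphic. By (\ref{key}), so is
$$\tfrac32(h-P_f)=h+\sqrt2\,h_{[0]}|S=2h_{[1]}+2h_{[2]}+\sqrt2\,h_{[2]}|S.$$
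Hence $\xi P_f=\xi h=f$, and in particular $P_f$ is harmonic.
\end{proof}

\section{Weight 3/2 mock modular forms}\label{sec:basis}

We first obtain the basis of harmonic forms. Up to normalization, it is the basis of \cite[Theorem 5.3]{JKK}.

\begin{thm}\label{harmonic}
Let $D\equiv0,3\pmod4$. For $D<0$ put $h_D=g_D$. For $D\ge0$ put
$$h_D=P_{f_{-D}}-\sum_{\substack{n<0\\ n\equiv0,3\,(4)}}c(n)g_n,$$
where $\sum c(n)q^n$ is the holomorphic part of $P_{f_{-D}}$. Then the $h_D$ form a basis for $H^!_{3/2}$. For $D\ge0$, the form $h_D$ is the only element of $H^!_{3/2}$ with $\xi h_D=f_{-D}$ and $h_D^+=O(1)$.
\end{thm}

\begin{proof}
The sum is finite, and $h_D$ has the two stated properties by Proposition \ref{plus} and (\ref{gD}). Two forms with these properties differ by an element of $M^!_{3/2}$ without negative powers of $q$, and such an element is zero by (\ref{gD}). The antilinear map $\xi:H^!_{3/2}\to M^!_{1/2}$ sends the $h_D$ with $D\ge0$ to a basis of $M^!_{1/2}$, and the $h_D$ with $D<0$ are a basis of its kernel. Together they are therefore a basis of $H^!_{3/2}$.
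\end{proof}

To transfer this basis to mock modular forms, we should know that $h^+$ determines $h$. This is tacit when one speaks of \textit{the} shadow of $h^+$, but we include a proof, which also evaluates the coefficients $b(D,n)$. It is the usual application of Stokes' theorem, as in \cite[Proposition 3.5]{BF} and \cite{BDE}. Let
$$\F=\{z\in\HH:\ |x|\le\tfrac18,\ |z|\ge\tfrac14,\ y\le1\},$$
and for $f=\sum a(n)q^n$ and $\tilde f=\sum\tilde a(n)q^n$ in $M^!_{1/2}$ put
$$\langle\tilde f,f\rangle=4\int_{\F}\left(\tilde f_{[0]}\overline{f_{[0]}}+\tilde f_{[1]}\overline{f_{[1]}}\right)\frac{dx\,dy}{y^{3/2}}-\sum_n\tilde a(-n)\overline{a(-n)}\,\beta_n(1).$$

\begin{prop}\label{stokes}
Let $h,\tilde h\in H^!_{3/2}$ with $\xi h=f$, $\xi\tilde h=\tilde f$ and $h^+=\sum c(n)q^n$. Then the finite sum $\sum_n\tilde a(-n)c(n)$ equals $\langle\tilde f,f\rangle$.
\end{prop}

\begin{proof}
By (\ref{key}) and $S^2=1$,
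$$h_{[0]}|S=-\tfrac1{\sqrt2}(h_{[0]}+h_{[3]}),\qquad h_{[3]}|S=-\tfrac1{\sqrt2}(h_{[0]}-h_{[3]}).$$
Thus $S$ acts on $(h_{[0]},h_{[3]})$, and likewise on $(\tilde h_{[0]},\tilde h_{[3]})$, by one real orthogonal matrix. For smooth $F$ and $G$, the chain rule shows that $z\mapsto-1/(16z)$ pulls $F\,\xi(G)\,dz$ back to $(F|S)\,\xi(G|S)\,dz$. Hence
$$\omega=\left(h_{[0]}\,\xi(\tilde h_{[0]})+h_{[3]}\,\xi(\tilde h_{[3]})\right)dz=\left(h_{[0]}\tilde f_{[0]}+h_{[3]}\tilde f_{[1]}\right)dz$$
is invariant under $z\mapsto-1/(16z)$. It is also invariant under $z\mapsto z+\frac14$, so only the top edge of $\F$ contributes to $\int_{\partial\F}\omega$. By (\ref{fourier}) and Parseval's identity, this contribution is the absolutely convergent sum
$$-\frac14\sum_n\tilde a(-n)\left(c(n)+\overline{a(-n)}\,\beta_n(1)\right).$$
Since $d\omega=-(\tilde f_{[0]}\overline{f_{[0]}}+\tilde f_{[1]}\overline{f_{[1]}})\,y^{-3/2}\,dx\wedge dy$, Stokes' theorem gives the result.
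\end{proof}

Taking $h=h_D$ and $\tilde h=h_n$ and using (\ref{fd}), we find that the coefficient of $q^n$ in $h_D^+$ is
\begin{equation}\label{coeff}
b(D,n)=\langle f_{-n},f_{-D}\rangle\qquad(D,n\ge0,\ \ D,n\equiv0,3\bmod4).
\end{equation}
Expressions of this kind, as regularized inner products, were found earlier in \cite{JKK2} and, in general form, in \cite{BDE}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $h\in H^!_{3/2}$ has $h^+=0$, and write $\xi h=\sum a(n)q^n$. By Proposition \ref{stokes} with $\tilde h=h$, the sum $\sum_n|a(-n)|^2\beta_n(1)$ is real and non-negative. Taking imaginary parts and using (\ref{signs}), we get $a(-n)=0$ for $n>0$. The remaining $\beta_n(1)$ are negative, so every $a(n)$ vanishes, and $h=h^+=0$.

Thus $h\mapsto h^+$ is an isomorphism from $H^!_{3/2}$ onto the space of mock modular forms of weight $3/2$. By Theorem \ref{harmonic}, the forms $g_D:=h_D^+$ are a basis of this space, and for $D\ge0$ they are characterized by having shadow $f_{-D}$ and no negative powers of $q$. Finally, the negative powers of $q$ in a finite sum $\sum c_Dg_D$ are $\sum_{D<0}c_Dq^D$. So the $g_D$ with $D\ge0$ span exactly the forms in which no such powers occur.
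\end{proof}

\begin{thebibliography}{99}

\bibitem{BA}
B.~Berndtsson and M.~Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), no.~3, 91--110.

\bibitem{Bor}
R.~E.~Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{BDE}
K.~Bringmann, N.~Diamantis and S.~Ehlen, \emph{Regularized inner products and errors of modularity}, arXiv:1603.03056.

\bibitem{Bru}
R.~W.~Bruggeman, \emph{Harmonic lifts of modular forms}, arXiv:1206.5118.

\bibitem{BF}
J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{DIT}
W.~Duke, \"O.~Imamo\={g}lu and \'A.~T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. \textbf{173} (2011), 947--981.

\bibitem{Hor}
L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

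\bibitem{JKK}
D.~Jeon, S.-Y.~Kang and C.~H.~Kim, \emph{Weak Maass-Poincar\'e series and weight $3/2$ mock modular forms}, arXiv:1208.0968.

\bibitem{JKK2}
D.~Jeon, S.-Y.~Kang and C.~H.~Kim, \emph{Cycle integrals of a sesqui-harmonic Maass form of weight zero}, arXiv:1212.6695.

\bibitem{Kohnen}
W.~Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985), 237--268.

\bibitem{Zagier}
D.~Zagier, \emph{Traces of singular moduli}, Motives, polylogarithms and Hodge theory, Part I (Irvine, CA, 1998), Int. Press, Somerville, MA, 2002, 211--244.

\end{thebibliography}

\end{document}
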